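\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\one}{\mathbf 1}
\newcommand{\Db}{D^b}
\newcommand{\HU}[1]{H^{#1}_{\UU}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
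\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ddim}{Ddim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Derived equivalences for smooth algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley and van Roosmalen showed that a bounded $t$-structure on the derived category of a finite-dimensional hereditary algebra induces a derived equivalence precisely when its aisle $\UU$ is closed under the Serre functor $\bS$. We extend the sufficiency of this condition to every dimension. For a dg algebra of diagonal dimension at most $n$, over any field, we prove that a bounded $t$-structure with $\bS\UU\subseteq\UU[n-1]$ induces a derived equivalence. The shift $n-1$ is optimal for every $n\geq1$. Stated in terms of the inverse dualizing complex, the theorem requires no finite-dimensionality. It follows that every bounded $t$-structure on the perfect derived category of a Calabi--Yau algebra induces a derived equivalence.
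\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\CC$ be an algebraic triangulated category, and let $(\UU,\VV)$ be a bounded $t$-structure on $\CC$ with heart $\HH=\UU\cap\VV$. The inclusion of the heart extends to a triangle functor $\Db\HH\to\CC$, the realization functor. When this functor is an equivalence, one says that the $t$-structure \emph{induces a derived equivalence}. The classical test for this property \cite{BBD} involves all higher extensions between all objects of $\HH$, and so it is hard to apply unless $\HH$ is well understood.

Suppose that $\CC$ has a Serre functor $\bS$. Stanley and van Roosmalen \cite{SvR} found that a $t$-structure which induces a derived equivalence must satisfy $\bS\UU\subseteq\UU$, and they asked about the converse.

\begin{question}[{\cite[Question 1.1]{SvR}}]\label{question}
In which triangulated categories, and for which bounded $t$-structures, does $\bS\UU\subseteq\UU$ imply that $(\UU,\VV)$ induces a derived equivalence?
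\end{question}

The implication holds for aisles generated by a silting complex over an algebra of finite global dimension (see \cite[Lemma 4.6]{LVY} and \cite{SvR}). The main theorem of \cite{SvR} is that it holds for all bounded $t$-structures over a finite-dimensional hereditary algebra. Sun \cite{Sun} proved the same for weighted projective lines of domestic or tubular type. Both theorems concern hereditary categories, and both proofs rest on a classification of the $t$-structures.

Beyond dimension one, the results known to us are of a different kind. Chen, Han, and Zhou \cite{CHZ} determined when the tilt at a torsion pair induces a derived equivalence. Pavon and Vit\'oria \cite{PaV} showed that, over a commutative noetherian ring $R$, the intermediate compactly generated $t$-structures which restrict to $\Db\modu R$ induce derived equivalences. Li, Pertusi, and Zhao \cite{LPZ} treated certain hearts in Kuznetsov components.

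We will give a Serre functor criterion which is valid in every dimension and for every bounded $t$-structure. Let $\Lambda$ be a dg algebra over a field. Its \emph{diagonal dimension} is the number of cones needed to build the diagonal bimodule from external tensor products of perfect modules (Definition \ref{definition:Ddim}). For a finite-dimensional algebra over a perfect field, this number is at most the global dimension. We write $\bS^-$ for the functor given by the inverse dualizing complex of $\Lambda$. It is the inverse of the Serre functor when $\Lambda$ has finite-dimensional cohomology, but it is defined without that assumption. Our main result (see Theorem \ref{theorem:Main}) is the following.

\begin{theorem}\label{theorem:Introduction}
Let $\Lambda$ be a dg algebra over a field, of diagonal dimension at most $n$, and let $(\UU,\VV)$ be a bounded $t$-structure on $\perf\Lambda$. If
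$$\Hom(\UU,\bS^-\VV[j])=0\quad\text{for all } j<n-1,$$
then $(\UU,\VV)$ induces a derived equivalence. In particular, if $\Lambda$ has finite-dimensional cohomology, then it suffices that $\bS\UU\subseteq\UU[n-1]$.
\end{theorem}

For $n=1$, the sufficient condition coincides with the necessary one. Hence Question \ref{question} has a positive answer in diagonal dimension one. Over a perfect field, this gives a new proof of the theorem of \cite{SvR}, which uses no classification.

The shift cannot be improved. For each $n\geq1$, Example \ref{example:Sharp} gives a finite-dimensional algebra of global dimension $n$ and a bounded $t$-structure with $\bS\UU\subseteq\UU[n-2]$ which does not induce a derived equivalence. In particular, the implication in Question \ref{question} fails for an algebra of global dimension two.

For a $d$-Calabi--Yau algebra one has $\bS^-\cong[-d]$ and one can take $n=d$. The hypothesis of Theorem \ref{theorem:Introduction} then places no restriction on the $t$-structure.

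\begin{theorem}\label{theorem:CY}
Let $\CC$ be one of the following categories:
\begin{enumerate}
\item $\perf\Lambda$, where $\Lambda$ is a Calabi--Yau algebra or, more generally, a connective Calabi--Yau dg algebra;
\item $\Db\coh\bX$, where $\bX$ is a smooth variety with trivial canonical bundle which admits a tilting or silting object;
\item $\Db\coh\bX$, where $\bX$ is a smooth toric variety with trivial canonical bundle, over an algebraically closed field of characteristic zero.
\end{enumerate}
Then every bounded $t$-structure on $\CC$ induces a derived equivalence.
\end{theorem}

No chain condition is imposed on the heart, and in the first two cases the field is arbitrary. As a consequence, a connective Calabi--Yau dg algebra whose cohomology is a noetherian module over its degree zero part is an ordinary algebra (Corollary \ref{corollary:Amplitude}). The theorem does not cover projective Calabi--Yau varieties, whose diagonal dimension can exceed their dimension \cite{Olander}.

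\subsection*{Sketch of proof of Theorem \ref{theorem:Introduction}}

In \S\ref{section:Bimodules}, we use $(\UU,\VV)$ to define a $t$-structure on the derived category of bimodules, whose coaisle consists of the left $t$-exact functors. We show in \S\ref{section:Equivalences} that $(\UU,\VV)$ induces a derived equivalence if and only if the diagonal bimodule $\one$ lies in the heart. We thus need the truncation map $\psi:\one\to\tau^{\geq1}\one$ to be zero. By smoothness, $\psi$ is a class in the $n$-th Hochschild homology of the bimodule $\bS^-[n]\circ\tau^{\geq1}\one$, and the hypothesis makes this bimodule left $t$-exact.

In \S\ref{section:Bound}, we resolve a left $t$-exact bimodule by truncations of external products. The ghost lemma then shows that its Hochschild homology vanishes above degree $n$. This proves the theorem with $n$ in place of $n-1$, which is already enough for Theorem \ref{theorem:CY}.

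The borderline degree is treated in \S\ref{section:Negligible}. After $n$ steps, a class of degree $n$ is represented by morphisms between perfect modules. Such morphisms preserve a certain filtration on cohomology, while $\psi$ shifts that filtration strictly. We build the filtration into the resolution and conclude that the class vanishes.

Several ingredients come from elsewhere. Derived injectives and tensor products of $t$-structures appear in \cite[Appendix C]{Lurie} (see also \cite{GLV}), and the first equivalence in Proposition \ref{proposition:Diagonal} is a form of the cotilting criterion of Psaroudakis and Vit\'oria \cite{PsV}. Olander \cite{Olander} used filtrations on external products to bound diagonal dimensions from below. The vanishing of a trace because of a filtration is in the spirit of Lenzing's argument in \cite{Lenzing}.

\section{Preliminaries and notation}

We work over a field $k$, and we fix a dg $k$-algebra $\Lambda$. Tensor products are derived, and colimits are homotopy colimits. We write $\DD$, $\DD'$, and $\MM$ for the derived categories of right dg modules, left dg modules, and dg bimodules, respectively. The category of compact objects of $\DD$ is $\CC=\perf\Lambda$. The symbol $H^j$, without subscript, denotes the ordinary cohomology of a complex. We call $\Lambda$ \emph{connective} if $H^j\Lambda=0$ for $j>0$.

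\subsection{Bimodules and traces}

We regard a bimodule $F$ as the functor $F(Y)=Y\otimes_\Lambda F$ from $\DD$ to $\DD$. Likewise, a left module $Z$ is a functor $Z(Y)=Y\otimes_\Lambda Z$ from $\DD$ to $D(k)$. Composites are written $FF'$ and $ZF$, and the diagonal bimodule is written $\one$. For $X\in\CC$, the dual $X^\vee=\RHom(X,\Lambda)$ is the functor $\RHom(X,-)$.

For $Z\in\DD'$ and $Y\in\DD$, the \emph{external product} $Z\boxtimes Y$ is the bimodule $Z\otimes_kY$, that is, the functor $Z(-)\otimes_kY$. We have $(Z\boxtimes Y)F\cong(ZF)\boxtimes Y$. For $X\in\CC$, there is an adjunction
\begin{equation}\label{equation:Adjunction}
\Hom_\MM(X^\vee\boxtimes Y,F)\cong\Hom_\DD(Y,F(X)).
\end{equation}
The objects $X^\vee\boxtimes Y$ with $X,Y\in\CC$ are compact and generate $\MM$.

Put $\Lambda^e=\Lambda^{op}\otimes_k\Lambda$. The \emph{trace} of a bimodule $F$ is its Hochschild complex $\Tr F=\Lambda\otimes_{\Lambda^e}F$. The functor $\Tr:\MM\to D(k)$ preserves colimits, and there is a natural isomorphism
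\begin{equation}\label{equation:TraceOfProduct}
\Tr(Z\boxtimes Y)\cong Z(Y).
\end{equation}

\subsection{Smooth algebras and Serre functors}

The dg algebra $\Lambda$ is \emph{smooth} if $\one$ is compact in $\MM$. Its \emph{inverse dualizing complex} is the bimodule $\bS^-=\RHom_{\Lambda^e}(\Lambda,\Lambda^e)$ (see \cite{Keller}). For smooth $\Lambda$, duality for perfect $\Lambda^e$-modules gives isomorphisms
\begin{equation}\label{equation:Duality}
\Tr F\cong\RHom_\MM(\bS^-,F),\qquad \RHom_\MM(\one,F)\cong\Tr(\bS^-F),
\end{equation}
which are natural in $F\in\MM$.

If $\Lambda$ is smooth and $\bigoplus_jH^j\Lambda$ is finite-dimensional, then $\CC$ has a Serre functor $\bS$ with quasi-inverse $\bS^-$ (see \cite{Shklyarov}). A smooth dg algebra is \emph{$d$-Calabi--Yau} if $\bS^-\cong\one[-d]$ in $\MM$ (see \cite{Ginzburg}). We always take $d\geq0$.

If $\bX$ is a smooth variety of dimension $d$, then $\Db\coh\bX\simeq\perf\Lambda$ for a smooth dg algebra $\Lambda$. Bimodules correspond to Fourier--Mukai kernels on $\bX\times\bX$ (see \cite{Toen}). Here, $\one$ corresponds to $\OO_\Delta$, and $\bS^-$ is the functor $-\otimes\omega_\bX^{-1}[-d]$.

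\subsection{Diagonal dimension and ghosts}

For an object $W$ of a triangulated category, let $\langle W\rangle_1$ consist of the direct summands of finite direct sums of shifts of $W$. Inductively, let $\langle W\rangle_{i+1}$ consist of the direct summands of extensions of an object of $\langle W\rangle_i$ by an object of $\langle W\rangle_1$.

\begin{definition}[\cite{BF,EL}]\label{definition:Ddim}
The \emph{diagonal dimension} $\Ddim\Lambda$ is the least $n\geq0$ such that $\one\in\langle G^\vee\boxtimes G\rangle_{n+1}$ for some $G\in\CC$.
\end{definition}

The diagonal dimension is finite if and only if $\Lambda$ is smooth. Whenever $\Ddim\Lambda\leq n$, we fix an object $G$ with $\one\in\langle G^\vee\boxtimes G\rangle_{n+1}$. A morphism in $\MM$ is then called a \emph{ghost} if it is sent to zero by $\Hom(G^\vee\boxtimes G[j],-)$ for all $j\in\bZ$.

\begin{lemma}\label{lemma:Ghost}
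If $\Ddim\Lambda\leq n$, then a composite of $n+1$ ghosts induces the zero map on $H^*\Tr$.
\end{lemma}

\begin{proof}
The duality $\RHom_{\Lambda^e}(-,\Lambda^e)$ sends $X^\vee\boxtimes Y$ to $Y^\vee\boxtimes X$. Hence $\bS^-\in\langle G^\vee\boxtimes G\rangle_{n+1}$. By the ghost lemma \cite[Lemma 4.11]{Rouquier}, a composite of $n+1$ ghosts is sent to zero by $\Hom(\bS^-[j],-)$ for all $j$. Now apply \eqref{equation:Duality}.
\end{proof}

If $\Lambda$ is a finite-dimensional algebra over a perfect field, then its projective dimension as a bimodule equals its global dimension \cite[Lemma 7.2]{Rouquier}. The global dimension is therefore an upper bound for $\Ddim\Lambda$. We will need a version of this bound for dg algebras.

\begin{lemma}\label{lemma:Connective}
Let $\Lambda$ be smooth and connective, and let $n\geq0$ be such that $H^j(\bS^-)=0$ for $j>n$. Then $\one$ is an iterated extension of objects of $\PP,\PP[1],\ldots,\PP[n]$, one from each, where $\PP=\add\Lambda^e$. In particular, $\Ddim\Lambda\leq n$.
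\end{lemma}

\begin{proof}
Recall that a perfect $\Lambda^e$-module $M$ with $H^{>0}M=0$ has finitely generated $H^0M$, and that it is a direct summand of a finite iterated extension of modules $\Lambda^e[j]$ with $j\geq0$. Starting from $M_0=\one$, we can thus choose triangles $M_{i+1}\to P_i\to M_i\to M_{i+1}[1]$ with $P_i\in\PP$, where every $M_i$ is perfect and $H^{>0}M_i=0$. By induction on $i\leq n$, we have $\Hom(M_i,\Lambda^e[j])=0$ for $j>n-i$. It follows that $\Hom(M_n,M_{n+1}[1])=0$, so that $M_n\in\PP$.
\end{proof}

\section{\texorpdfstring{$t$-Structures on modules and bimodules}{t-Structures on modules and bimodules}}\label{section:Bimodules}

From now on, $(\UU,\VV)$ is a bounded $t$-structure on $\CC$ with heart $\HH=\UU\cap\VV$. In this section, we transport it to $\DD$, $\DD'$, and $\MM$. In all three categories, we write $\tau^{\leq j}$ and $\tau^{\geq j}$ for the resulting truncation functors, $\HU{j}$ for the cohomology functors, and $(-)^\heartsuit$ for the heart.

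\subsection{Modules}

By \cite[Proposition 2.13]{AGH}, the $t$-structure extends to a $t$-structure $(\DD^{\leq0},\DD^{\geq0})$ on $\DD$ whose truncation functors commute with filtered colimits. Its aisle, coaisle, and heart consist of the filtered colimits of objects of $\UU$, $\VV$, and $\HH$, respectively. The heart $\DD^\heartsuit\simeq\Ind\HH$ is a Grothendieck category.

The pair $(\VV^\vee,\UU^\vee)$ is a bounded $t$-structure on $\perf\Lambda^{op}$, and we extend it to $\DD'$ in the same way. Since $U^\vee(V)=\RHom(U,V)\in D^{\geq0}(k)$ for $U\in\UU$ and $V\in\VV$, passing to colimits gives
\begin{equation}\label{equation:Pairing}
Z(Y)\in D^{\geq0}(k)\quad\text{for all }Z\in\DD'^{\geq0}\text{ and }Y\in\DD^{\geq0}.
\end{equation}

\subsection{Bimodules}

Let $\MM^{\leq0}$ be the smallest full subcategory of $\MM$ which contains the objects $V^\vee\boxtimes U$ (for $U\in\UU$ and $V\in\VV$) and which is closed under suspensions, extensions, and coproducts. It is the aisle of a $t$-structure $(\MM^{\leq0},\MM^{\geq0})$, by \cite{AJS}.

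\begin{lemma}\label{lemma:Coaisle}
\begin{enumerate}
\item A bimodule $F$ lies in $\MM^{\geq0}$ if and only if $F(\VV)\subseteq\DD^{\geq0}$, if and only if $F(\DD^{\geq0})\subseteq\DD^{\geq0}$.
\item We have $\one\in\MM^{\geq0}$. If $F\in\MM^{\geq a}$ and $F'\in\MM^{\geq b}$, then $FF'\in\MM^{\geq a+b}$.
\item The truncation functors commute with filtered colimits, and every bimodule $F$ is the colimit of its truncations $\tau^{\leq j}F$. The same holds in $\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from \eqref{equation:Adjunction} and the fact that $F$ preserves colimits. It implies the second statement, and it shows that $\MM^{\geq0}$ is closed under filtered colimits. Hence truncation commutes with such colimits. The cone of $\operatorname{colim}_j\tau^{\leq j}F\to F$ lies in $\MM^{\geq j}$ for every $j$. It is zero, because each of the generators $X^\vee\boxtimes Y$ lies in some $\MM^{\leq j}$. The argument in $\DD$ is the same.
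\end{proof}

\begin{lemma}\label{lemma:Kunneth}
The external product restricts to a functor $\DD'^\heartsuit\times\DD^\heartsuit\to\MM^\heartsuit$ which is exact in each variable. For all $Z\in\DD'$ and $Y\in\DD$, there is a natural isomorphism
$$\HU{j}(Z\boxtimes Y)\cong\bigoplus_{p+q=j}\HU{p}Z\boxtimes\HU{q}Y.$$
\end{lemma}

\begin{proof}
We have $\DD'^{\leq0}\boxtimes\DD^{\leq0}\subseteq\MM^{\leq0}$ by construction, and $\DD'^{\geq0}\boxtimes\DD^{\geq0}\subseteq\MM^{\geq0}$ by \eqref{equation:Pairing}. This proves the first statement. The maps $\tau^{\leq p}Z\boxtimes\tau^{\leq q}Y\to Z\boxtimes Y$ induce a natural map from the right-hand side of the formula to the left-hand side. Both sides commute with filtered colimits, so we may assume that $Z$ and $Y$ are compact. Their truncations are then finite filtrations. The total filtration on $Z\boxtimes Y$ has $j$-th graded piece $\bigoplus_{p+q=j}(\HU{p}Z\boxtimes\HU{q}Y)[-j]$. This piece lies in $\MM^\heartsuit[-j]$, so the total filtration is the filtration by truncations.
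\end{proof}

\begin{definition}
An object $M\in\MM^\heartsuit$ is \emph{good} if $\Tr M\in D^{\geq0}(k)$. An object $P\in\MM^{\geq0}$ is \emph{good} if all the objects $\HU{j}P$ are good.
\end{definition}

Good objects of $\MM^\heartsuit$ are closed under extensions and coproducts.

\begin{lemma}\label{lemma:Good}
\begin{enumerate}
\item For all $Z\in\DD'$ and $Y\in\DD$, the object $\tau^{\geq0}(Z\boxtimes Y)$ is good.
\item If $P$ is good, then $\Tr P\in D^{\geq0}(k)$.
\item Let $P\to P'$ be a morphism between good objects such that $\HU{0}P\to\HU{0}P'$ is a monomorphism with good cokernel. Then $H^0\Tr P\to H^0\Tr P'$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{equation:TraceOfProduct} and \eqref{equation:Pairing}, external products of objects of the hearts are good. The first statement now follows from Lemma \ref{lemma:Kunneth}. The second follows because $P$ is the colimit of its truncations. Applying it to $(\tau^{\geq1}P)[1]$ gives $H^0\Tr P\cong H^0\Tr\HU{0}P$, and similarly for $P'$. The last statement then follows from the long exact sequence of the trace.
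\end{proof}

\subsection{Derived injectives}

Let $E$ be an injective object of $\DD^\heartsuit$. By Brown representability, there is an object $I_E\in\DD$ with
$$\Hom(Y,I_E)\cong\Hom(\HU{0}Y,E),$$
naturally in $Y\in\DD$. Such objects are called \emph{derived injective}. We have $I_E\in\DD^{\geq0}$ and $\HU{0}I_E\cong E$. Every $Y\in\DD$ admits a morphism $g:Y\to I$ to a derived injective such that $\HU{0}(g)$ is a monomorphism. Any other morphism from $Y$ to a derived injective factors through such a $g$.

\begin{lemma}\label{lemma:Evaluation}
For a derived injective $I$, the functors $Z\mapsto Z(I)$ on $\DD'$ and $F\mapsto F(I)$ on $\MM$ are $t$-exact. A morphism $f$ in $\MM^\heartsuit$ is zero if $f_I=0$ for all derived injectives $I$.
\end{lemma}

\begin{proof}
Both functors are left $t$-exact since $I\in\DD^{\geq0}$. For $V\in\VV$, we have $V^\vee(I)=\RHom(V,I)\in D^{\leq0}(k)$. Hence both functors send the generators of the aisle into the aisle, and they are right $t$-exact.

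Let $M$ be the image of $f$, and assume that $M\neq0$. Since $M\notin\MM^{\geq1}$, there is a $V\in\VV$ with $\HU{0}M(V)\neq0$. Choose a morphism $V\to I$ which is a monomorphism on $\HU{0}$. Its cone lies in $\DD^{\geq0}$, so $\HU{0}M(V)$ embeds into $M(I)$. As $M(I)$ is the image of $f_I$, we find that $f_I\neq0$.
\end{proof}

\section{\texorpdfstring{$t$-Structures and derived equivalences}{t-Structures and derived equivalences}}\label{section:Equivalences}

The aim of this section is to express the existence of a derived equivalence as a property of the single object $\one\in\MM$. We start from the following standard result (see \cite[Proposition 3.1.16]{BBD} and \cite{KV,CHZ}).

\begin{theorem}\label{theorem:BBD}
The $t$-structure $(\UU,\VV)$ induces a derived equivalence if and only if, for all $A,B\in\HH$, all $j\geq1$, and every morphism $A\to B[j]$, there is a monomorphism $B\to B'$ in $\HH$ such that the composite $A\to B[j]\to B'[j]$ is zero.
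\end{theorem}

\subsection{The diagonal bimodule}

\begin{proposition}\label{proposition:Diagonal}
The following are equivalent:
\begin{enumerate}
\item the $t$-structure $(\UU,\VV)$ induces a derived equivalence,
\item every derived injective lies in $\DD^\heartsuit$,
\item $\one\in\MM^\heartsuit$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:Evaluation}, we have $(\HU{j}\one)(I)\cong\HU{j}I$, and $\HU{j}\one$ is zero if and only if it vanishes on all derived injectives. Together with Lemma \ref{lemma:Coaisle}, this shows that (2) and (3) are equivalent.

Assume (2), and consider a morphism $A\to B[j]$ with $A,B\in\HH$ and $j\geq1$. Embed $B$ into an injective object $E$ of $\DD^\heartsuit$. Since $E\cong I_E$, the composite $A\to E[j]$ is zero. Now $E$ is a filtered colimit of objects of $\HH$, and $A$ and $B$ are compact. Hence the embedding factors through a morphism $B\to B'$ in $\HH$ for which $A\to B'[j]$ is zero. This morphism is a monomorphism, so Theorem \ref{theorem:BBD} gives (1).

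Assume (1), and let $E\in\DD^\heartsuit$ be injective. A morphism $A\to E[j]$, with $A\in\HH$ and $j\geq1$, factors through $b[j]$ for some $b:B\to E$ with $B\in\HH$. Choose $B\to B'$ as in Theorem \ref{theorem:BBD}. Since $b$ extends to $B'$, the given morphism is zero. It follows that $E\to I_E$ induces an isomorphism on $\Hom(A,-[j])$ for all $A\in\HH$ and all $j\in\bZ$. As $\HH$ generates $\DD$, we conclude that $E\cong I_E$.
\end{proof}

\subsection{Compatibility with the Serre functor}

Assume now that $\Lambda$ is smooth.

\begin{definition}
Let $a\in\bZ$. We say that $(\UU,\VV)$ has \emph{depth at least $a$} if $\Hom(\UU,\bS^-\VV[j])=0$ for all $j<a$.
\end{definition}

\begin{remark}\label{remark:Depth}
By Lemma \ref{lemma:Coaisle}, this condition says that $\bS^-\in\MM^{\geq a}$. If $\bS^-$ is an autoequivalence with quasi-inverse $\bS$, then it says that $\bS\UU\subseteq\UU[a]$. Over a $d$-Calabi--Yau dg algebra, every bounded $t$-structure has depth at least $d$.
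\end{remark}

The necessary condition of \cite{SvR} extends to this setting.

\begin{corollary}\label{corollary:Necessary}
If $(\UU,\VV)$ induces a derived equivalence, then it has depth at least $0$.
\end{corollary}

\begin{proof}
Let $U\in\UU$ and $V\in\VV$. By \eqref{equation:TraceOfProduct} and \eqref{equation:Duality}, we have $\RHom(U,\bS^-(V))\cong\RHom_\MM(\one,U^\vee\boxtimes V)$. This complex lies in $D^{\geq0}(k)$, since $\one\in\MM^{\leq0}$ and $U^\vee\boxtimes V\in\MM^{\geq0}$.
\end{proof}

\section{A bound on traces}\label{section:Bound}

In this section and the next, we assume that $\Ddim\Lambda\leq n$. We will show that the diagonal dimension bounds the Hochschild homology of left $t$-exact bimodules, for any choice of $(\UU,\VV)$.

\begin{proposition}\label{proposition:Bound}
For every $F\in\MM^{\geq0}$, we have $\Tr F\in D^{\geq-n}(k)$.
\end{proposition}

\begin{proof}
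Let $W\to F$ be the sum of all morphisms from shifts of $G^\vee\boxtimes G$ to $F$. Since $F\in\MM^{\geq0}$, it factors through $P=\tau^{\geq0}W$, and $P$ is good by Lemma \ref{lemma:Good}. Complete $P\to F$ to a triangle
$$F_1\to P\to F\to F_1[1].$$
Then $F_1\in\MM^{\geq0}$, and $F\to F_1[1]$ is a ghost. Since $\Tr P\in D^{\geq0}(k)$, the map $H^j\Tr F\to H^{j+1}\Tr F_1$ is injective for $j<0$.

Repeating the construction gives ghosts $F\to F_1[1]\to\cdots\to F_{n+1}[n+1]$. Their composite is injective on $H^j\Tr F$ for $j<-n$. By Lemma \ref{lemma:Ghost}, it is also zero there.
\end{proof}

\begin{corollary}\label{corollary:Theta}
We have $\bS^-[n]\in\MM^{\leq0}$.
\end{corollary}

\begin{proof}
For $F\in\MM^{\geq0}$, we have $\Hom(\bS^-[n],F[-1])\cong H^{-n-1}\Tr F=0$.
\end{proof}

\section{Negligible morphisms}\label{section:Negligible}

We now turn to the group $H^{-n}\Tr F$, which Proposition \ref{proposition:Bound} leaves open. Throughout this section, we fix a morphism $\psi:\one\to\Psi$ in $\MM$ such that
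\begin{equation}\label{equation:Psi}
\psi_B:B\to\Psi(B)\text{ is zero for all }B\in\HH.
\end{equation}
Our goal is the following statement.

\begin{proposition}\label{proposition:Top}
Let $\Theta\in\MM^{\leq0}$ be such that $\Theta\Psi\in\MM^{\geq0}$. Then $\Theta\psi:\Theta\to\Theta\Psi$ induces the zero map on $H^{-n}\Tr$.
\end{proposition}

For the proof, we isolate a property of the morphism $\Theta\psi$ which is inherited by syzygies. Call an object $T\in\CC$ \emph{split} if it is a finite direct sum of shifts of objects of $\HH$. For $X,Y\in\CC$ and a morphism $y:Y\to T$ to a split object, put
$$\sigma_{X,y}=(X^\vee\psi)\boxtimes y:\ X^\vee\boxtimes Y\to(X^\vee\Psi)\boxtimes T,\qquad N(X,y)=\ker\HU{0}(\sigma_{X,y}).$$
Thus $N(X,y)$ is a subobject of $\HU{0}(X^\vee\boxtimes Y)$.

\begin{lemma}\label{lemma:Sigma}
\begin{enumerate}
\item The morphism $\sigma_{X,y}$ induces the zero map on $H^*\Tr$.
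\item The image and the cokernel of $\HU{0}(\sigma_{X,y})$ are good.
\item Put $Z_c=\ker\HU{-c}(X^\vee\psi)$ and $Y_c=\ker\HU{c}(y)$. Then $N(X,y)$ is the sum, over all $c\in\bZ$, of the subobjects $Z_c\boxtimes\HU{c}Y$ and $\HU{-c}(X^\vee)\boxtimes Y_c$.
\item For every morphism $w:X'^\vee\boxtimes Y'\to X^\vee\boxtimes Y$ with $X',Y'\in\CC$, there is a morphism $y':Y'\to T'$ to a split object such that $\HU{0}(w)$ maps $N(X',y')$ into $N(X,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under \eqref{equation:TraceOfProduct}, the trace of $\sigma_{X,y}$ is the map $\RHom(X,Y)\to\RHom(X,\Psi(T))$ induced by $\psi_T\circ y$. We have $\psi_T=0$ by \eqref{equation:Psi}, which proves (1).

By Lemma \ref{lemma:Kunneth}, the morphism $\HU{0}(\sigma_{X,y})$ is the direct sum of the morphisms $\HU{-c}(X^\vee\psi)\boxtimes\HU{c}(y)$. Let $f:Z\to Z'$ and $g:B\to B'$ be morphisms in $\DD'^\heartsuit$ and $\DD^\heartsuit$. Since $\boxtimes$ is exact in each variable, $f\boxtimes g$ has image $\im f\boxtimes\im g$ and kernel $(\ker f\boxtimes B)+(Z\boxtimes\ker g)$. Its cokernel is an extension of $\coker f\boxtimes B'$ by $\im f\boxtimes\coker g$. This proves (2) and (3).

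For (4), note that $w$ corresponds under \eqref{equation:Adjunction} to a morphism $Y'\to\RHom(X,X')\otimes_kY$. As $Y'$ is compact, there is a finite-dimensional graded vector space $L$ with a map to $\RHom(X,X')$ such that this morphism factors through some $v:Y'\to L\otimes_kY$. Let $e:X'^\vee\otimes_kL\to X^\vee$ be given by composition. Then $w=(e\boxtimes1_Y)\circ(1\boxtimes v)$. The object $T'=L\otimes_kT$ is split. With $y'=(1_L\otimes y)\circ v$, we have
$$\sigma_{X,y}\circ w=(e\Psi\boxtimes1_T)\circ\sigma_{X',y'},$$
and the required inclusion follows.
\end{proof}

\begin{definition}
A morphism $\kappa:F\to K$ in $\MM$ is \emph{negligible} if $K\in\MM^{\geq0}$ and if, for every morphism $w:X^\vee\boxtimes Y\to F$ with $X,Y\in\CC$, there is a morphism $y:Y\to T$ to a split object such that $\HU{0}(\kappa\circ w)$ vanishes on $N(X,y)$.
\end{definition}

\begin{lemma}\label{lemma:Start}
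Under the assumptions of Proposition \ref{proposition:Top}, the morphism $\Theta\psi$ is negligible.
\end{lemma}

\begin{proof}
Put $W=X^\vee\boxtimes Y$, and let $w:W\to\Theta$ correspond to $\tilde w:Y\to\Theta(X)$. For each of the finitely many $c$ with $\HU{c}X\neq0$, choose a morphism $g_c:X[c]\to I_c$ to a derived injective which is a monomorphism on $\HU{0}$. By Lemma \ref{lemma:Evaluation}, we have $\Theta(I_c)\in\DD^{\leq0}$. We may thus form the composite
\begin{equation}\label{equation:Composite}
Y[c]\xrightarrow{\ \tilde w[c]\ }\Theta(X[c])\xrightarrow{\ \Theta(g_c)\ }\Theta(I_c)\longrightarrow\HU{0}\Theta(I_c).
\end{equation}
Since $Y$ is compact, it factors through a morphism $y_c:Y[c]\to B_c$ with $B_c\in\HH$. Let $T=\bigoplus_cB_c[-c]$, and let $y:Y\to T$ have components $y_c[-c]$. We check that $\HU{0}(\Theta\psi\circ w)$ vanishes on the two kinds of subobjects in Lemma \ref{lemma:Sigma}(3). Both are zero when $\HU{c}X=0$.

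We have $\Theta\psi\circ w=w\Psi\circ W\psi$ and $W\psi=(X^\vee\psi)\boxtimes1_Y$. By Lemma \ref{lemma:Kunneth}, the morphism $\HU{0}(W\psi)$ vanishes on $Z_c\boxtimes\HU{c}Y$. This takes care of the first kind.

For the second kind, we show that already $\HU{0}(w)$ vanishes on $\HU{-c}(X^\vee)\boxtimes Y_c$. By Lemma \ref{lemma:Evaluation}, this can be checked after evaluating at a derived injective $I$. The subobject then becomes
$$\Hom(X[c],I)\otimes_kY_c\ \subseteq\ \Hom(X[c],I)\otimes_k\HU{c}Y.$$
On the copy of $\HU{c}Y$ given by a morphism $g:X[c]\to I$, the map $\HU{0}(w_I)$ is, up to sign, $\HU{0}(\Theta(g)\circ\tilde w[c])$. Since $g$ factors through $g_c$, this map factors through the morphism which \eqref{equation:Composite} induces on $\HU{0}$. The latter vanishes on $Y_c=\ker\HU{0}(y_c)$.
\end{proof}

\begin{lemma}\label{lemma:Step}
Let $\kappa:F\to K$ be negligible. There is a morphism of triangles
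$$\xymatrix{
F_1\ar[r]\ar[d]_{\kappa_1}&W\ar[r]\ar[d]_{\pi}&F\ar[r]\ar[d]_{\kappa}&F_1[1]\ar[d]\\
K_1\ar[r]&P\ar[r]&K\ar[r]&K_1[1]}$$
with the following properties:
\begin{enumerate}
\item $F\to F_1[1]$ is a ghost,
\item $P$ is good, and $\pi$ induces the zero map on $H^0\Tr$,
\item $\kappa_1$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_\alpha:W_\alpha=G^\vee\boxtimes G[j_\alpha]\to F$ run through all morphisms from shifts of $G^\vee\boxtimes G$ to $F$, and put $W=\bigoplus_\alpha W_\alpha$. This gives the top row, and (1) holds.

For each $\alpha$, choose $y_\alpha:G[j_\alpha]\to T_\alpha$ such that $\HU{0}(\kappa\circ w_\alpha)$ vanishes on $N_\alpha=N(G,y_\alpha)$. We write $\sigma_\alpha$ for $\sigma_{G,y_\alpha}$. Let $P_\alpha$ be the cone of
$$N_\alpha\to\HU{0}W_\alpha\to\tau^{\geq0}W_\alpha,$$
and let $\pi_\alpha:W_\alpha\to P_\alpha$ be the natural map. Then $P_\alpha\in\MM^{\geq0}$, and
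$$\HU{0}P_\alpha\cong\im\HU{0}(\sigma_\alpha),\qquad \HU{j}P_\alpha\cong\HU{j}W_\alpha\quad\text{for }j>0.$$
Hence $P_\alpha$ is good, by Lemmas \ref{lemma:Good}(1) and \ref{lemma:Sigma}(2).

For $Q\in\MM^{\geq0}$, we have $\Hom(N_\alpha,Q)\cong\Hom(N_\alpha,\HU{0}Q)$. Therefore, a morphism $W_\alpha\to Q$ factors through $\pi_\alpha$ whenever the map it induces on $\HU{0}$ vanishes on $N_\alpha$. This applies to $\kappa\circ w_\alpha$. With $P=\bigoplus_\alpha P_\alpha$ and $\pi=\bigoplus_\alpha\pi_\alpha$, we obtain the middle square, and we complete it to a morphism of triangles.

The same observation applies to the composite of $\sigma_\alpha$ with the map to $Q_\alpha=\tau^{\geq0}((G^\vee\Psi)\boxtimes T_\alpha)$. This composite thus factors as
$$W_\alpha\xrightarrow{\ \pi_\alpha\ }P_\alpha\longrightarrow Q_\alpha.$$
It is zero on $H^0\Tr$ by Lemma \ref{lemma:Sigma}(1). On $\HU{0}$, the second map is the inclusion of the image of $\HU{0}(\sigma_\alpha)$, and its cokernel is good. Since $Q_\alpha$ is good, Lemma \ref{lemma:Good}(3) shows that the second map is injective on $H^0\Tr$. Hence $\pi_\alpha$ is zero on $H^0\Tr$, which proves (2).

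It remains to prove (3). Since $P$ and $K$ lie in $\MM^{\geq0}$, so does $K_1$, and $\HU{0}K_1\to\HU{0}P$ is a monomorphism. Consider a morphism $w:X^\vee\boxtimes Y\to F_1$ with $X,Y\in\CC$. By compactness, its composite with $F_1\to W$ has only finitely many nonzero components $X^\vee\boxtimes Y\to W_\alpha$. For each of them, Lemma \ref{lemma:Sigma}(4) provides a morphism $y'_\alpha:Y\to T'_\alpha$ to a split object such that $N(X,y'_\alpha)$ is mapped into $N_\alpha$. Let $y':Y\to\bigoplus_\alpha T'_\alpha$ be the morphism with these components. Then $N(X,y')=\bigcap_\alpha N(X,y'_\alpha)$ is mapped to zero in $\HU{0}P$, and hence in $\HU{0}K_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:Top}]
By Lemma \ref{lemma:Start}, the morphism $\kappa_0=\Theta\psi$ is negligible. Applying Lemma \ref{lemma:Step} repeatedly, we find negligible morphisms $\kappa_i:F_i\to K_i$ for $0\leq i\leq n+1$. We denote the middle column of the diagram built on $\kappa_i$ by $\pi_i:W_i\to P_i$.

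Let $x_0\in H^{-n}\Tr F_0$, and let $x_i\in H^{i-n}\Tr F_i$ be its image under $F_0\to F_i[i]$. By Lemma \ref{lemma:Ghost}, we have $x_{n+1}=0$. Hence $x_n$ lifts to $H^0\Tr W_n$. Since $\pi_n$ is zero on $H^0\Tr$, it follows that $\kappa_n(x_n)=0$.

For $i<n$, we have $H^{i-n}\Tr P_i=0$, because $P_i$ is good. The map $H^{i-n}\Tr K_i\to H^{i+1-n}\Tr K_{i+1}$ is therefore injective, and it sends $\kappa_i(x_i)$ to $\kappa_{i+1}(x_{i+1})$. By descending induction, $\kappa_0(x_0)=0$.
\end{proof}

\section{Proof of the main theorem}\label{section:Proof}

We prove Theorem \ref{theorem:Introduction} in a form which also measures how far a $t$-structure of smaller depth can be from inducing a derived equivalence.

\begin{theorem}\label{theorem:Main}
Let $\Lambda$ be a dg algebra with $\Ddim\Lambda\leq n$, and let $(\UU,\VV)$ be a bounded $t$-structure on $\perf\Lambda$ of depth at least $a$. Put $m=\max(n-a,1)$. Then $\one\in\MM^{\leq m-1}$, and every derived injective lies in $\DD^{\leq m-1}$. In particular, if $a\geq n-1$, then $(\UU,\VV)$ induces a derived equivalence.
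\end{theorem}

\begin{proof}
Let $\Psi=\tau^{\geq m}\one$, and let $\psi:\one\to\Psi$ be the truncation map. For $B\in\HH$, we have $\Psi(B)\in\DD^{\geq1}$, so that \eqref{equation:Psi} holds.

Put $\Theta=\bS^-[n]$. We have $\Theta\in\MM^{\leq0}$ by Corollary \ref{corollary:Theta}, and $\Theta\in\MM^{\geq a-n}$ by Remark \ref{remark:Depth}. Lemma \ref{lemma:Coaisle} then gives $\Theta\Psi\in\MM^{\geq a-n+m}\subseteq\MM^{\geq0}$. By Proposition \ref{proposition:Top}, the morphism $\Theta\psi$ is zero on $H^{-n}\Tr$.

By \eqref{equation:Duality}, there is a natural isomorphism $H^{-n}\Tr(\Theta F)\cong\Hom(\one,F)$. Hence composition with $\psi$ is the zero map $\Hom(\one,\one)\to\Hom(\one,\Psi)$. This shows that $\psi=0$, and so $\tau^{\geq m}\one=0$. The remaining statements follow from Lemma \ref{lemma:Evaluation} and Proposition \ref{proposition:Diagonal}.
\end{proof}

\subsection{Application: algebras of finite global dimension}

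\begin{corollary}\label{corollary:GlobalDimension}
Let $\Lambda$ be a finite-dimensional algebra of global dimension at most $n$ over a perfect field. A bounded $t$-structure on $\Db\modu\Lambda$ with $\bS\UU\subseteq\UU[n-1]$ induces a derived equivalence.
\end{corollary}

\begin{proof}
We have $\Db\modu\Lambda=\perf\Lambda$ and $\Ddim\Lambda\leq n$. Apply Theorem \ref{theorem:Main} and Remark \ref{remark:Depth}.
\end{proof}

\begin{corollary}\label{corollary:DimensionOne}
Let $\Ddim\Lambda\leq1$. A bounded $t$-structure on $\perf\Lambda$ induces a derived equivalence if and only if it has depth at least $0$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{theorem:Main} with Corollary \ref{corollary:Necessary}.
\end{proof}

\begin{example}
Corollary \ref{corollary:DimensionOne} applies to finite-dimensional hereditary algebras over a perfect field, where it is the theorem of \cite{SvR}. It also applies to the path algebra of any finite graded quiver, with oriented cycles allowed, because the standard bimodule resolution of a path algebra has two terms.
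\end{example}

\begin{example}\label{example:Toric}
Let $\bX$ be a smooth toric variety of dimension $d$ over an algebraically closed field of characteristic zero. By \cite[Corollary B]{HHL}, the sheaf $\OO_\Delta$ has a resolution of length $d$ by direct sums of external products of line bundles. The diagonal dimension is thus at most $d$. We conclude that a bounded $t$-structure on $\Db\coh\bX$ induces a derived equivalence whenever $\UU\otimes\omega_\bX\subseteq\UU[-1]$.
\end{example}

\subsection{Application: Calabi--Yau algebras}

\begin{proof}[Proof of Theorem \ref{theorem:CY}]
Let $\Lambda$ be connective and $d$-Calabi--Yau. Then $H^j(\bS^-)\cong H^{j-d}\Lambda$ vanishes for $j>d$, so $\Ddim\Lambda\leq d$ by Lemma \ref{lemma:Connective}. Every bounded $t$-structure has depth at least $d$, and Theorem \ref{theorem:Main} gives (1).

If $T$ is a silting object on $\bX$, then $\Lambda=\REnd T$ is connective and $\Db\coh\bX\simeq\perf\Lambda$. This dg algebra is Calabi--Yau because $\omega_\bX$ is trivial. Hence (2) follows from (1). Statement (3) is a special case of Example \ref{example:Toric}.
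\end{proof}

\begin{example}
A right noetherian Calabi--Yau algebra $\Lambda$ has finite global dimension, so that $\perf\Lambda=\Db\modu\Lambda$. Thus every bounded heart in $\Db\modu\Lambda$ is derived equivalent to $\modu\Lambda$. This applies to Weyl algebras, to enveloping algebras of finite-dimensional unimodular Lie algebras, and to skew group algebras $k[V]\rtimes\Gamma$, where $\Gamma\subset SL(V)$ is finite of order invertible in $k$.

On the geometric side, tilting bundles exist on the total space of $\omega_{\bP^r}$ \cite{Bridgeland} and on projective resolutions of affine varieties with rational singularities whose fibers have dimension at most one \cite{VdB}. Theorem \ref{theorem:CY} covers the former, and it covers the latter when their canonical bundle is trivial.
\end{example}

\begin{corollary}\label{corollary:Amplitude}
Let $\Lambda$ be a connective Calabi--Yau dg algebra. Assume that $R=H^0\Lambda$ is right noetherian and that $\bigoplus_jH^j\Lambda$ is a finitely generated right $R$-module. Then $H^j\Lambda=0$ for all $j\neq0$.
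\end{corollary}

\begin{proof}
Let $\DD_f\subseteq\DD$ consist of the dg modules whose total cohomology is finitely generated over $R$. It contains $\perf\Lambda$, and it carries the standard bounded $t$-structure with heart $\modu R$. We claim that $\DD_f=\perf\Lambda$.

Let $M\in\DD_f$. By repeatedly mapping a finitely generated free module onto the top cohomology, we find, for every $r$, a triangle $P\to M\to C\to P[1]$ with $P$ perfect and $H^jC=0$ for $j\geq-r$. By Lemma \ref{lemma:Connective}, the module $M\cong\one(M)$ is an iterated extension of objects of $\add(M\otimes_k\Lambda[j])$ with $0\leq j\leq d$, where $d$ is the Calabi--Yau dimension. Hence $\Hom(M,C)=0$ for $r$ large, and $M$ is a direct summand of $P$. This proves the claim.

By Theorem \ref{theorem:CY}, the standard $t$-structure induces a derived equivalence. Since $R$ is projective in the heart, we have $\Hom(R,B[j])=0$ for all $B\in\modu R$ and $j>0$. The triangle $\tau^{<0}\Lambda\to\Lambda\to R\to(\tau^{<0}\Lambda)[1]$ therefore splits. As $\Hom(\Lambda,\tau^{<0}\Lambda)=0$, we conclude that $\tau^{<0}\Lambda=0$.
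\end{proof}

\begin{remark}
Corollary \ref{corollary:Amplitude} applies to the (uncompleted) Ginzburg dg algebra of a quiver with potential, which is $3$-Calabi--Yau \cite{Keller}. It also shows that a silting complex $T$ over a Calabi--Yau algebra is tilting whenever $\End T$ is right noetherian and $\bigoplus_j\Hom(T,T[j])$ is finitely generated over it. Finite generation cannot be omitted from the corollary: the dg algebra $k[t]$ with $\deg t=-2$ is $3$-Calabi--Yau.
\end{remark}

\subsection{Sharpness}

We end by showing that $n-1$ cannot be replaced by $n-2$ in Theorem \ref{theorem:Introduction} or in Corollary \ref{corollary:GlobalDimension}.

\begin{example}\label{example:Sharp}
Let $n\geq1$ and $\bX=\bP^{n-1}$. Let $\Lambda$ be the tensor product of the Beilinson algebra of $\bX$ with the path algebra of the quiver $1\to2$. Both the global dimension of $\Lambda$ and its projective dimension as a bimodule are equal to $n$.

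The category $\Db\modu\Lambda$ is equivalent to the bounded derived category of the abelian category of morphisms in $\coh\bX$. We write its objects as morphisms of complexes $E=(f:E_1\to E_2)$. There is a triangle
$$\RHom(E,E')\to\RHom(E_1,E_1')\oplus\RHom(E_2,E_2')\to\RHom(E_1,E_2')\to\RHom(E,E')[1],$$
and the Serre functor is given by $\bS E\cong(E_2\to\cone f)\otimes\omega_\bX[n-1]$.

In terms of the standard $t$-structure $(D^{\leq0},D^{\geq0})$ on $\Db\coh\bX$, put
$$\UU=\{E\mid E_1\in D^{\leq0},\ E_2\in D^{\leq1}\},\qquad\VV=\{E\mid E_1\in D^{\geq0},\ E_2\in D^{\geq1}\}.$$
The triangle above shows that $\Hom(\UU[1],\VV)=0$. Every $E$ contains the subcomplex $(\tau^{\leq0}E_1\to\tau^{\leq1}E_2)$, which lies in $\UU$ and whose quotient lies in $\VV[-1]$. Hence $(\UU,\VV)$ is a bounded $t$-structure. For $E\in\UU$, both $E_2$ and $\cone f$ lie in $D^{\leq1}$, and therefore
$$\bS\UU\subseteq\UU[n-2].$$

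The heart consists of the objects $(F_1\to0)\oplus(0\to F_2[-1])$ with $F_1,F_2\in\coh\bX$, and it is equivalent to $\coh\bX\times\coh\bX$. The objects $A=(\OO_\bX\to0)$ and $B=(0\to\OO_\bX[-1])$ lie in different factors, so there are no extensions between them in $\Db\HH$. On the other hand, $\Hom(A,B[2])\cong k$ in $\Db\modu\Lambda$. The $t$-structure thus does not induce a derived equivalence.

For $n=2$, the algebra $\Lambda$ is the tensor product of the Kronecker algebra with the path algebra of type $A_2$, and the aisle $\UU$ is closed under the Serre functor.
\end{example}

\end{document}
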